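\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\aj}{\mathrm{aj}}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\dlog}{d\log}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title{Enumerative geometry of a general curve on Hirzebruch surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a formula, in every genus $g\geq 2$, for the number of curves with fixed general complex structure through general points of a Hirzebruch surface, with arbitrary tangency to the two toric sections. The count is of actual curves. The formula expresses it through intersection numbers on spaces of rational curves. The main tool is a lifting criterion, valid on every toric surface, which plays the role of Speyer's well-spacedness condition for a general curve of any genus.
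\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a general complex curve of genus $g\geq 2$. Fix a toric degree, that is, vectors $(v_i,w_i)\in\ZZ^2$, $1\leq i\leq \ell$, that span $\mathbb R^2$ and sum to zero. Let $M(C)\subset C^\ell$ be the set of configurations of distinct points for which $\sum v_iz_i$ and $\sum w_iz_i$ are the divisors of functions $x$ and $y$. Up to the torus action, this is the space of maps of the given degree from $C$ to a toric surface.

The principal parts that $\dlog x$ and $\dlog y$ must have span a plane, defined for every configuration of distinct points. Let $\widetilde Y(C)\to C^\ell$ be the blow-up that records the limits of this plane. Each limit plane has a basis whose members either have simple poles with integer residues or have no residues. We call a point \emph{well-spaced} if these are the principal parts of differentials $\theta_1,\theta_2$ of the form $\dlog f$ in the first case and $df$ in the second; see Definition~\ref{def:ws}.

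\begin{thmA}
Every point in the closure of $M(C)$ in $\widetilde Y(C)$ is well-spaced. Conversely, a well-spaced point lies in this closure, except possibly when $\theta_1$ and $\theta_2$ are pulled back from $\PP^1$ along their ratio.
\end{thmA}

On a Hirzebruch surface $\FF_e$ we can remove the contribution of the exceptions. Consider maps $C\to\FF_e$ of degree $k$ over $\PP^1$ that meet the two toric sections at $m$ labeled points, with contact orders $\mu=(\mu_1,\dots,\mu_m)$. Let $N_g(k,\mu)$ be the number of such maps through $n=2k+m+2-2g$ general points. We assume $n\geq4$, since otherwise no map is birational onto its image.

\begin{thmB}
For all $g\geq 2$, $e\geq 0$, $k$ and $\mu$ as above,
\[
N_g(k,\mu)=\frac1{(k!)^2}\sum_\pi (1-g)(-g)\cdots(2-g-|\pi|)\;a_\pi .
\]
The sum runs over the partitions $\pi$ of a set with $n+m+2k$ elements, and $|\pi|$ is the number of blocks. Each $a_\pi$ is the integral of an explicit class, depending on $e,k,\mu,g$, over a space of $|\pi|$-tuples of marked rational curves.
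\end{thmB}

The integrand is given in Theorem~\ref{thm:main}. The coefficients are falling factorials of $1-g$, so the formula treats $C$ as $1-g$ disjoint copies of $\PP^1$.

\subsection{Further discussion}
Pandharipande counted plane elliptic curves with fixed $j$-invariant \cite{Pan}, and Ionel treated $\PP^r$ \cite{Ion}. Following Kerber and Markwig \cite{KM}, Len and Ranganathan \cite{LR} used Speyer's condition \cite{Spe} to study the genus one problem on toric surfaces, and gave a formula for Hirzebruch surfaces. They proposed carrying the higher genus results over to toric targets, which is the question we take up. The genus one correspondence has since been revised and extended by Cela and Koyama \cite{CK1,CK2} and by Cela, Dawson and Markwig \cite{CDM}, building on \cite{RSW}.

In higher genus, Zinger treated $\PP^2$ in genus two and three and $\PP^3$ in genus two \cite{Zin1,Zin2}; see also \cite{KQR}. Biswas, Mukherjee and Thakre treated del Pezzo surfaces in genus two \cite{BMT}. We know of no published formula for $\FF_e$ with $e\geq2$ and $g\geq 2$, or for any surface in arbitrary genus.

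The difficulty is excess intersection. The curve $C$ may be contracted, or may cover a rational curve, while rational tails pass through the points. After rescaling near a contracted curve one may again find a multiple cover. We use translations of the coordinate $x$ to show that on $\FF_e$ these rescalings stop after one further step. That step removes the covers of the curves $y=c(x-a)^\kappa$ and their limits.

Several ingredients have precedents. Principal parts govern the obstructions in \cite{Ion,Zin1,Zin2}. Blow-ups of degeneracy loci isolate main components in \cite{FL,CMMP}. Away from the boundary, our dimension estimate is a version of the Brill--Noether theorem for surfaces of Cela and Lian \cite{CL}, and Lemma~\ref{lem:interior} adapts their argument. Lemma~\ref{lem:universal} is an analogue of the universality theorems of \cite{EGL,Ren}.

Two limitations should be noted. The numbers $a_\pi$ are defined by explicit polynomial ideals over $\QQ$ and can be computed by elimination, but we do not give a closed form or tropical multiplicities for them. Also, Theorem~A holds for all toric surfaces, whereas the proof of Theorem~B needs the automorphisms of $\FF_e$.

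\section{The space of principal parts}

Throughout this section $S$ is a smooth curve, not necessarily connected. Chow groups have rational coefficients.

\subsection{Power sums}
Let $Z=z_1+\dots+z_\ell$ be the universal divisor on $S\times S^\ell$, and let $\cP$ be the vector bundle on $S^\ell$ dual to $\cO_Z$. The residue pairing identifies its fibers with the principal parts of differentials whose poles are bounded by $Z$. A weight vector $w\in\QQ^\ell$ gives a section
\[
\rho_w\colon f\longmapsto \sum_i w_if(z_i).
\]
It has simple poles, and it vanishes exactly where the divisor $\sum w_iz_i$ is zero. Near a given configuration, choose a coordinate disc around each of its distinct points. The entries of $\rho_w$ are then the power sums $\sum w_iz_i^r$, taken over the points in each disc.

For a toric degree $(v,w)$, let $\widetilde Y(S)\subset\mathrm{Gr}(2,\cP)$ be the blow-up of $S^\ell$ along the zero scheme of $\rho_v\wedge\rho_w$. At a point $(z,\Lambda)$, let $\Gamma\subset\Lambda$ be the group generated by $\rho_v(z)$ and $\rho_w(z)$. Let $\Lambda_0\subset\Lambda$ be the subspace of principal parts with no residues. The total residues of $\rho_v$ and $\rho_w$ on each disc are constant near $z$. Hence each element of $\Lambda$ has the same residues as some element of $\CC\Gamma$, and $\Lambda=\CC\Gamma\oplus\Lambda_0$.

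\begin{definition}\label{def:ws}
An element of $\Gamma$ is \emph{integrable} if it is the principal part of $\dlog f$ for a rational function $f$. An element of $\Lambda_0$ is \emph{integrable} if it is the principal part of some $df$. The point $(z,\Lambda)$ is \emph{well-spaced} if all elements of $\Gamma$ and $\Lambda_0$ are integrable.

At a well-spaced point, bases of $\Gamma$ and $\Lambda_0$ give two functions $f_1,f_2$ and corresponding differentials $\theta_1,\theta_2$. Their ratio $\gamma$ is the \emph{Gauss map}. The point is \emph{exceptional} if $\CC(f_1,f_2)=\CC(\gamma)$.
\end{definition}

The fields $\CC(\gamma)\subset\CC(f_1,f_2)$ do not depend on the bases. The terminology follows genus one, where no function has a single simple pole, and so the minimum in Speyer's condition is attained twice.

\subsection{Local constructions}
Let $\cY$ be the stack of finite flat schemes $Z'$ with $\ell$ sections that are, locally on the base, isomorphic to $\{\prod(z-z_i)^2=0\}\subset\mathbb A^1$ with the sections $z_i$. The divisor $2Z$ defines a morphism $S^\ell\to\cY$. Its fiber over $Z'$ is the scheme of embeddings $Z'\hookrightarrow S$, so the morphism is smooth. In particular $\cY$ is an algebraic stack with atlas $\mathbb A^\ell$.

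The following objects are pulled back from $\cY$: the scheme $Z$, the bundle $\cP$, the sections $\rho_w$, the diagonals $\Delta_{ij}$, and the cotangent classes $K_i$. A \emph{local construction} is a representable morphism $\mathcal X\to\cY$ of finite type, and we write $X(S)=\mathcal X\times_\cY S^\ell$. Blow-ups commute with flat base change, so $\widetilde Y$ is a local construction.

For a partition $\pi$ of $\{1,\dots,\ell\}$, let $S_\pi$ be the disjoint union of one copy of $\PP^1$ for each block. Let $Y_\pi\cong(\PP^1)^\ell$ be the component of $S_\pi^\ell$ on which every point lies on the line of its block.

\begin{lemma}\label{lem:universal}
If $\xi$ is a cycle class of codimension $\ell$ on $\cY$, then
\[
\int_{C^\ell}\xi=\sum_\pi(1-g)(-g)\cdots(2-g-|\pi|)\int_{Y_\pi}\xi .
\]
\end{lemma}

\begin{proof}
We use Kresch's Chow groups \cite{Kre}, which have flat pullback, projective pushforward, excision, and homotopy invariance. Stratify $\cY$ according to which sections coincide. The stratum of a partition $\pi$ is the classifying stack of a product of groups, one for each block $b$. Each factor is the group of automorphisms of $\CC[z]/(z^{2|b|})$ fixing the origin, which is an extension of $\mathbb G_m$ by a unipotent group. The Chow ring of the stratum is therefore generated by the cotangent classes $K_b$.

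By excision, $\xi$ is a linear combination of classes $[\Delta_\pi]\prod_bK_b^{r_b}$ with $\sum r_b=|\pi|$, where $\Delta_\pi$ is the closure of the stratum. For projective $S$, such a class has degree $(\deg K_S)^{|\pi|}$ if every $r_b=1$, and degree zero otherwise. Thus $\int_{S^\ell}\xi$ is a polynomial in $r=-\frac12\deg K_S$ whose coefficients do not depend on $S$.

If $S$ consists of $r$ lines, summing over the components of $S^\ell$ shows that this polynomial is
\[
\sum_\pi r(r-1)\cdots(r-|\pi|+1)\int_{Y_\pi}\xi.
\]
For $S=C$ we have $r=1-g$.
\end{proof}

\subsection{The Abel--Jacobi map}
For $w\in\ZZ^\ell$ with sum zero, let $\aj_w\colon C^\ell\to\mathrm{Jac}(C)$ send a configuration to the class of $\sum w_iz_i$. Put
\[
\Theta_w=\frac12\sum_iw_i^2K_i-\sum_{i<j}w_iw_j\Delta_{ij}.
\]
The pullback of the theta divisor is numerically equivalent to $\Theta_w$; see for instance \cite{GZ}. Hence $\aj_w^*[0]$ is numerically equivalent to $\Theta_w^g/g!$. All our integrals can be computed after pushing forward to $C^\ell$, so we use these two classes interchangeably.

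Near a configuration $z$, choose primitives of the holomorphic differentials of $C$ on the discs. Evaluation on these primitives defines a holomorphic map of vector bundles
\[
\delta\colon\cP\longrightarrow H^0(K_C)^\vee\otimes\cO .
\]

\begin{lemma}\label{lem:aj}
\emph{(a)} If $\rho_w(z)=0$, then $\aj_w=\exp\delta(\rho_w)$ near $z$. A principal part with no residues is that of an exact differential if and only if $\delta$ annihilates it.

\emph{(b)} Let $X$ be a scheme over $C^\ell$, and let $F$ be an effective Cartier divisor on which $\aj_w$ vanishes. Dividing local parameters at $0\in\mathrm{Jac}(C)$ by $F$ gives a section $\aj_w/F$ of $\cO(-F)^{\oplus g}$ near $\aj_w^{-1}(0)$. Its localized Euler class, pushed forward to $X$, is $\aj_w^*[0]+(-F)^g$.
\end{lemma}

\begin{proof}
In (a) the weights sum to zero on each disc, so the first claim is the definition of the Abel--Jacobi map. The second claim is Serre duality for $H^1(\cO_C)$.

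For (b), evaluate on a subvariety of $X$. If it lies in $F$, then $\aj_w$ is constant and the Euler class is $(-F)^g$. Otherwise, the residual intersection theorem \cite[Theorem 9.2]{Ful} writes $\aj_w^*[0]$ as the sum of $F(-F)^{g-1}$ and the Euler class of the residual section.
\end{proof}

Let $Y_1(S)\to S^\ell$ be the blow-up of the zero scheme of $\rho_v$, with exceptional divisor $E_v$. Then $\hat\rho_v=\rho_v/E_v$ is nowhere zero. By the lemma, $\aj_v/E_v$ vanishes at a point of $Y_1(C)$ exactly when $\hat\rho_v$ is integrable. Here integrability is logarithmic off $E_v$ and additive on $E_v$.

\section{Realizability on a general curve}

\subsection{Overview}
Well-spacedness is locally given by $2g$ equations. We show that, away from exceptional points, they impose $2g$ conditions on every local construction, however singular. Boundary loci are then too small to contain a component of the solution set. To prove this we fix a point of $\cY$ and let the curve vary.

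We use two standard properties of a general curve.
\begin{itemize}
\item[(G1)] For every nonconstant $\zeta\colon C\to\PP^1$, we have $H^1(\zeta^*\cO(2))=0$.
\item[(G2)] The curve $C$ has no map of degree greater than one onto a curve of positive genus.
\end{itemize}
Property (G1) follows from the Gieseker--Petri theorem \cite{Gie} and the base point free pencil trick. By Riemann--Roch, it implies $\deg\zeta\geq g/2+1$. We need these properties only for maps of bounded degree, so we may regard them as open conditions on $\cM_g$.

\subsection{A dimension estimate}
Fix a closed point $Z'$ of $\cY$. Let $\cE$ be the stack of embeddings of $Z'$ in genus $g$ curves satisfying (G1) and (G2). It is smooth of dimension $3g-3+2\ell$. Fix linearly independent principal parts $\vartheta_1,\vartheta_2$ in the fiber of $\cP$. Assume that each has either no residues, or simple poles with integer residues of sum zero. We use the words integrable and exceptional as in Definition~\ref{def:ws}.

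\begin{proposition}\label{prop:codim}
The locus in $\cE$ where $\vartheta_1$ is integrable has codimension at least $g$. The locus where both are integrable and the pair is not exceptional has codimension at least $2g$.
\end{proposition}

\begin{proof}
Integrability of $\vartheta_j$ is the vanishing of a section of the relative Jacobian, or of the bundle with fiber $H^1(\cO_C)$. Tangent vectors to $\cE$ are obtained by regluing discs around the points of $Z'$ along Laurent vector fields $\xi$. At a solution, the derivative of the section is, up to sign, the class of the Laurent tails $\langle\xi,\theta_j\rangle$ in $H^1(\cO_C)$.

Since $\xi$ is arbitrary, Serre duality shows that this derivative is surjective. This proves the first claim. For the two sections together, the cokernel of the derivative is dual to
\begin{equation}\label{eq:coker}
\{(\omega_1,\omega_2)\in H^0(K_C)^{\oplus2}:\theta_1\omega_1+\theta_2\omega_2=0\}\cong H^1(\gamma^*\cO(1))^\vee .
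\end{equation}

Let $\Sigma$ be an irreducible subvariety of the second locus. Suppose first that at its general point $(f_1,f_2)$ is not birational onto its image. By (G2), $\CC(f_1,f_2)=\CC(\zeta)$ for some $\zeta$. The pair is not exceptional, so $\gamma$ has degree at least two in $\zeta$. Then \eqref{eq:coker} vanishes by (G1), and $\Sigma$ has codimension at least $2g$.

Now suppose that $(f_1,f_2)$ is generically birational. Including the two constants of integration gives a family of maps to $\PP^1\times\PP^1$ of dimension $\dim\Sigma+2$. We bound the dimension of the family of image curves by the usual normal sheaf argument for Severi varieties.

Let $P>0$ be the maximum of the polar divisors of $\theta_1$ and $\theta_2$. Given a tangent vector to the family, let $\eta_j$ be the variation of $f_j$ or $\log f_j$, as appropriate. It is computed in a local trivialization of the family of curves, but the differential
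\begin{equation}\label{eq:normal}
\eta_1\theta_2-\eta_2\theta_1
\end{equation}
is independent of the trivialization. This differential vanishes only if the image curve is stationary to first order. In a trivialization compatible with $Z'$ the functions $\eta_j$ are regular, because the principal parts are fixed. So \eqref{eq:normal} lies in $H^0(K_C(P))$. By generic smoothness, the image curves form a family of dimension at most $\deg P+g-1$.

The image curve determines $(C,f_1,f_2)$. A first order deformation of the embedding of $Z'$ is a vector field along $Z'$. It preserves both principal parts only if it vanishes on $P$. The embeddings therefore contribute at most $2\ell-\deg P$ further parameters. Altogether $\dim\Sigma+2\leq 2\ell+g-1$, that is, $\dim\Sigma\leq\dim\cE-2g$.
\end{proof}

\begin{corollary}\label{cor:dim}
Let $X$ be a local construction, and let $C$ be general.
\begin{itemize}
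\item[(a)] If $X$ maps to $Y_1$, the zero locus of $\aj_v/E_v$ in $X(C)$ has dimension at most $\dim X(C)-g$.
\item[(b)] If $X$ maps to $\widetilde Y$, the well-spaced, non-exceptional points of $X(C)$ form a set of dimension at most $\dim X(C)-2g$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $C$ vary. The total space of the family $X(C)$ is smooth over $\mathcal X$, with fibers $\cE$. The sets in question are constructible. By Proposition~\ref{prop:codim}, they have the stated codimension in each of these fibers, and hence in the total space. The same then holds in a general fiber over $\cM_g$.
\end{proof}

\subsection{Proof of Theorem A}
Fix $(z,\Lambda)\in\widetilde Y(C)$, and let $r$ be the rank of $\Gamma$. Choose a basis $u_1,u_2$ of $\ZZ v+\ZZ w$ such that $\rho_{u_j}(z)=0$ for $j>r$. Near $(z,\Lambda)$, the elements of the tautological plane with total residue zero on each disc form a subbundle $\Lambda'$ of rank $2-r$. At every nearby point, $\Lambda'$ is spanned by $\Lambda_0$ and the $\rho_{u_j}$ with $j>r$. By Lemma~\ref{lem:aj}(a), the well-spaced locus is cut out locally by the $2g$ equations
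\[
\aj_{u_j}=0\quad(j\leq r),\qquad \delta|_{\Lambda'}=0 .
\]
It is therefore closed, and it meets the locus of distinct points in $M(C)$. This proves the first assertion.

Every component of the well-spaced locus has dimension at least $\ell-2g$. Apply Corollary~\ref{cor:dim}(b) to the preimage of the diagonals, which has dimension $\ell-1$. It follows that each component either meets $M(C)$ in a dense open set or is generically exceptional. It remains to show that at a limit of exceptional points, $\theta_1$ and $\theta_2$ are pulled back along $\gamma$.

The pencil $\langle\theta_1,\theta_2\rangle\subset H^0(K_C(Z))$ varies continuously on the well-spaced locus. Indeed, it is spanned by the logarithmic differentials for $u_j$, $j\leq r$, and by the lifts of $\Lambda'$ with zero periods on a fixed homology basis avoiding the discs.

At an exceptional point, $\theta_2/d\gamma$ is a rational function of $\gamma=\theta_1/\theta_2$ of bounded degree. Thus, for a fixed $d$, there is a relation
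\[
\Psi(\theta_1,\theta_2)=\Upsilon(\theta_1,\theta_2)\,(\theta_2\,d\theta_1-\theta_1\,d\theta_2),
\]
where $\Psi,\Upsilon$ are binary forms of degrees $d+3$ and $d$, not both zero. The existence of such a relation is a closed condition on the pencil. Since $\gamma$ is nonconstant, both forms are nonzero. The relation therefore gives $\theta_2/d\gamma\in\CC(\gamma)$ in the limit, as required. \qed

\section{Curves on Hirzebruch surfaces}

Use coordinates $(x,y)$ on $\FF_e$ over $x\neq\infty$, and $(1/x,\,y/x^e)$ over $x\neq0$. Fix $k,m\geq1$ and nonzero integers $\mu_1,\dots,\mu_m$ with sum $ek$. The sign of $\mu_j$ records whether the contact is with $y=0$ or with $y=\infty$. A map of type $(k,\mu)$ consists of a function $x$ of degree $k$, distinct points $q_1,\dots,q_m$, and a function $y$ with
\[
\operatorname{div}y=\sum\mu_jq_j-e\,x^*(\infty).
\]
Assume $n=2k+m+2-2g\geq4$. Then $N_g(k,\mu)$ counts such maps together with points $p_1,\dots,p_n$ mapping to given general points of $\FF_e$.

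Let $\cM$ be the scheme of tuples $(x,q,p)$, with all the points distinct, for which the divisor above is principal. The function $y$ is then determined up to a scalar. By (G1), $\cM$ is cut out by $g$ equations in a smooth variety of dimension $2n-1+g$. The group $\mathrm{PGL}_2$ acts on $\cM$ through $x$ and preserves each component. In particular, at a general point of any component, the fibers $x^*(0)$ and $x^*(\infty)$ are reduced and avoid the marked points.

\begin{lemma}\label{lem:interior}
The maps counted by $N_g(k,\mu)$ are birational onto their images. The components of $\cM$ containing such maps are generically reduced of dimension $2n-1$.
\end{lemma}

\begin{proof}
Suppose the first claim fails. Letting $C$ vary, we obtain an irreducible, $\mathrm{PGL}_2$-invariant family of maps $(C,x,y)$ of dimension at least $3g-3+n$. By (G2), its members are covers, of some degree $c\geq g/2+1$, of rational curves. A general image curve has some number $\nu+2$ of punctures in the torus, and so moves in at most $\nu+1$ parameters. It passes through $n$ general points, so $\nu\geq3$.

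Let $b$ be the degree of the ramification divisor of the cover away from the punctures. Riemann--Hurwitz gives $2g-2+2k+m=c\nu+b$. The family has dimension at most $\nu+1+b$, and this yields $(c-1)\nu\leq g$. Hence $\nu\leq2$, a contradiction.

For a component of birational maps, letting $C$ vary and translating by the torus moves the image in at least $3g-1$ parameters. The differentials \eqref{eq:normal} are sections of the subsheaf generated by $\theta_1,\theta_2$, which is $\gamma^*\cO(1)$. This line bundle thus has more than $g$ independent sections, so it is nonspecial. By \eqref{eq:coker}, the universal family is generically smooth of the expected dimension. So is its general fiber over $\cM_g$.
\end{proof}

\subsection{Rational curves with marked fibers}\label{sec:local}
We now define the spaces in Theorem~B. Put $\ell=n+m+2k$, and label the coordinates of $S^\ell$ by
\[
p_1,\dots,p_n,\quad q_1,\dots,q_m,\quad a_1,\dots,a_k,\quad d_1,\dots,d_k .
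\]
Set $A=\sum a_i$, $D=\sum d_i$ and $W=\sum\mu_jq_j-eD$. Let $v$ and $w$ be the weight vectors of $A-D$ and $W$. We write $A(p_i)$, $D(p_i)$, $W(p_i)$ for the restrictions of these divisors to the section $p_i$; they are combinations of diagonals.

For a Cartier divisor $F$, the fractional ideal $\cO+\cO(F)$ becomes invertible after a blow-up. We denote it there by $\cO(\max(F,0))$. Perform the following local constructions.

\begin{enumerate}
\item Form $Y_1$. By Newton's identities, this is the blow-up of the locus $A=D$. Put
\[
L=\cO\big(D(p_1)-A(p_1)+E_v\big),\qquad \lambda=c_1(L).
\]
If $f_A$, $f_D$, $\varepsilon$ are local equations of $A$, $D$, $E_v$, then $f_A\equiv\varepsilon h \pmod{f_D}$ for some function $h$. The fractional ideals $\big(1,\,h(p_i)/f_D(p_i)\big)$ do not depend on the choices.
\item Blow up these fractional ideals, so that they become $\cO(Q_i)$. Blow up the zero scheme of $\rho_w$, with exceptional divisor $E_w$, and put $\hat\rho_w=\rho_w/E_w$.
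\item Pass to the total space of $L$, with zero section $O$. Blow up to define
\[
P_i=\max(Q_i-O,0),\qquad G_i=\max\big(W(p_i)-W(p_1)+eP_i-eP_1,\,0\big).
\]
Call the result $Y^\flat$.
\item Blow up the zero scheme of $\hat\rho_v\wedge\hat\rho_w$. Call the result $Y^\sharp$ and the exceptional divisor $E$.
\end{enumerate}
The space $Y^\sharp(S)$ has dimension $\ell+1$ and maps to $\widetilde Y(S)$. Let $I\subset S^\ell$ be the closed set where $W$ is an integer multiple of $A-D$. Let $E'$ be the part of the cycle $[E]$ whose components lie over $I$.

The group $T=\mathbb G_m$ acts by scaling $L$, and all these divisors are invariant. Let $t$ be the equivariant parameter, so that $O$ has class $t+\lambda$. The point conditions will be represented by
\[
\Ev=\Big(\prod_{i=1}^nP_i+\prod_{i=1}^n(P_i+t)\Big)\prod_{i=2}^nG_i .
\]
The Abel--Jacobi conditions will be represented by
\[
J_v=\frac{\Theta_v^g}{g!}+(-E_v)^g,\qquad J_w=\frac{\Theta_w^g}{g!}+(-E_w)^g,
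\]
which we combine with a correction term into the class
\begin{equation}\label{eq:Omega}
\Omega=J_v\cdot\Big(E_vJ_w-(2E_v-\lambda-E)\sum_{i+j=g-1}(-E_w)^i(-E_w-E)^j\cdot E'\Big).
\end{equation}

We write $\int^T$ for equivariant integration on a $T$-scheme with complete fixed locus. It is defined by the localization theorem \cite{EG} and commutes with proper pushforward. To compute it on $Y^\sharp$, push forward to the total space of $L$ over $Y_1$, restrict to the zero section, divide by $t+\lambda$, and integrate over $Y_1$.

\subsection{Pencils}
Return to the curve $C$. Consider tuples $(p,q,d,[u])$ in which the points are distinct and $u$ is a function with polar divisor $D$, taken up to affine transformations. The principal part of $u$ embeds this locus in the projective bundle over $C^{n+m+k}$ with fibers $\PP H^0(\cO(D)|_D)$. Let $B_0$ be its closure, which has pure dimension $\ell-1-g$. It carries a bundle of pencils $U=\langle1,u\rangle\subset H^0(\cO(D))$.

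Apply steps (2) and (3) to $B_0$, using the line bundle $U/\cO$ and the fractional ideals $(1,u(p_i))$. The result is a space $B$ of dimension $\ell-g$. Let $\alpha$ be the fiber coordinate of $U/\cO$. Let $\partial\subset B$ be the locus where two of the points coincide, or the pencil has a base point, or $\alpha=0$.

A point of $\PP(U)$ over $B$ is a function $f\in U$ up to scale, and it determines a divisor $A=\operatorname{div}f+D$. Ordering the points of $A$ gives a finite flat cover $H\to\PP(U)$ of degree $k!$.

\begin{lemma}\label{lem:H}
There is a finite morphism $H\to Y^\flat(C)$ compatible with $E_w$, $P_i$ and $G_i$. Under it, $E_v$ corresponds to the section of constant functions in $\PP(U)$, and $L$ to $U/\cO$. The relative tangent bundle $\mathcal T$ of $\PP(U)\to B$ has class $2E_v-\lambda$.
\end{lemma}

\begin{proof}
First work over $B_0$. Near the section of constants write $f=1+\varepsilon u$. Then $\rho_v$ is the principal part of $\varepsilon\,du/(1+\varepsilon u)$. It vanishes to order exactly one along the section, and nowhere else. This gives a morphism to $Y_1(C)$. It is proper, and it is injective because $\hat\rho_v$ determines the pencil and $f$ up to scale. So it is finite.

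The function $f$ trivializes $\cO(D-A)$ on $C$. Evaluating at $p_1$ gives $\cO_{\PP(U)}(-1)\cong\cO(D(p_1)-A(p_1))$. The map $\cO_{\PP(U)}(-1)\to U/\cO$ vanishes along $E_v$, so $U/\cO\cong L$. The Euler sequence now gives the class of $\mathcal T$.

Locally on $C$, the function $f$ is a unit times $f_A/f_D$. Hence $u$ is a unit times $h/f_D$ modulo regular functions, and the two definitions of $Q_i$ agree. The remaining blow-ups of $B_0$ commute with flat base change. They therefore give strict transforms of the blow-ups of $Y_1(C)$, and finiteness is preserved.
\end{proof}

\subsection{Removing the excess}
Let $V^+\subset\PP(U)$ be the zero scheme of $\hat\rho_v\wedge\hat\rho_w$. It detects the curves $y=c(u-a)^\kappa$ and their limits. Put $s=\aj_w/E_w$.

\begin{lemma}\label{lem:V}
The projection maps $V^+$ isomorphically onto a nowhere dense closed subscheme $V\subset B$. The map $\aj_w$ is locally constant on $V$. Let $V_0\subset V$ be the open and closed subscheme where it is zero. Then $V_0$ contains all points of $V^+$ over $I$, and $s$ vanishes on $V_0$ as a scheme.
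\end{lemma}

\begin{proof}
On a fiber of $\PP(U)$, the line spanned by $\hat\rho_v$ is that of the principal part of $du/(u-a)$, or of $du$ when $a=\infty$. This depends injectively on $a$. Its derivative is represented by $du/(u-a)^2$, or by $u\,du$, so the dependence is also immersive. Thus $V^+\to B$ is proper, injective and unramified, and hence a closed embedding. The image is nowhere dense because a general $q_1$ lies in a reduced fiber of $u$ containing no other marked point, and $\deg u\geq 2$.

Work near a point of $V^+$. Suppose first that $W\neq0$ there. Then $\rho_w$ has a nonzero residue, so $f$ is nonconstant. On $V^+$ we have $\rho_w=\kappa\rho_v$ for some function $\kappa$. Comparing total residues on a disc shows that $\kappa$ is a nonzero rational constant. Let $r$ be its denominator. Since $\aj_v=0$ on $\PP(U)$, Lemma~\ref{lem:aj}(a) applied to $rw-r\kappa v$ gives
\[
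r\cdot\aj_w=\exp\big(r\,\delta(\rho_w-\kappa\rho_v)\big).
\]
So on $V^+$ the map $\aj_w$ is a constant $r$-torsion point, and it is zero if $r=1$.

Suppose next that $W=0$. Then $\hat\rho_w$ has no residues, so neither does $\hat\rho_v$, and $f$ is constant. Choose a coordinate of $\cP$ that is nonzero on $\hat\rho_v$, and a unit $\kappa$ such that this coordinate of $\hat\rho_w-\kappa\hat\rho_v$ is identically zero. By Lemma~\ref{lem:aj}(a) we have $\delta(\hat\rho_v)=0$ and $s=\delta(\hat\rho_w)$. Thus $s$ and $\aj_w$ vanish on $V^+$.

In both cases, near a point over $V_0$ and in exponential coordinates on the Jacobian,
\begin{equation}\label{eq:perp}
s=\delta(\rho^\perp),\qquad\text{where }\rho^\perp=\hat\rho_w-\kappa\hat\rho_v .
\end{equation}
The entries of $\rho^\perp$ generate the ideal of $V^+$, which proves the last claim. We note for later use that $\rho^\perp$ has total residue zero on each disc.
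\end{proof}

Let $\hat B\to B$ be the blow-up of $V_0$, with exceptional divisor $\Xi$. Let $R\subset\hat B$ be the zero scheme of $s/\Xi$. Its expected dimension is $\ell-2g$. Since $\PP(U)\to B$ is smooth and $V^+\cong V$, there is an exact sequence of cones
\begin{equation}\label{eq:cones}
0\longrightarrow\mathcal T\longrightarrow C_{V^+}\PP(U)\longrightarrow C_VB\longrightarrow0 .
\end{equation}
The next proposition is the key step. It uses the freedom to move $a$ in order to avoid exceptional points.

\begin{proposition}\label{prop:key}
Each of the following sets has dimension less than $\ell-2g$:
\begin{itemize}
\item[(a)] the zeros of $s$ in $\partial\smallsetminus V$;
\item[(b)] the points of $V_0$ that do not lie over $I$;
\item[(c)] $R\cap\Xi$.
\end{itemize}
Moreover, $R$ has pure dimension $\ell-2g$.
\end{proposition}

\begin{proof}
Call a point of $Y^\sharp(C)$ a boundary point if two of its $\ell$ points coincide or if it lies on $O$. The boundary is a local construction of dimension $\ell$, and it contains $E$. By Corollary~\ref{cor:dim}(b), its well-spaced, non-exceptional points form a set of dimension at most $\ell-2g$.

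Let $H^\sharp$ be the blow-up of $H$ along the preimage of $V^+$. It is finite over $Y^\sharp(C)$. It thus suffices to find, above each point in (a)--(c), a one-parameter family of well-spaced, non-exceptional boundary points in $H^\sharp$.

\smallskip\noindent
{\sc Cases (a) and (b).} A point in (b) has $W=\kappa(A-D)$ with $\kappa\notin\ZZ$. Then $A-D$ is a nonzero divisor divisible by an integer greater than one, so $D$ is not reduced. Hence in both cases the point lies in $\partial$.

For general $a$, the function $f=u-a$ gives a point outside $V^+$. Since $s=0$, this point is well-spaced. Its first function is $u-a$. Its second function $f_2$ does not depend on $a$: if $W\neq0$ it is $y$, and otherwise $df_2$ has principal part $\hat\rho_w$. The Gauss map is
\[
\gamma_a=(u-a)\,\theta_2/du .
\]

Suppose that $\gamma_a$ generates $\KK=\CC(u,f_2)$ for infinitely many $a$. On the rational curve with function field $\KK$, the function $\gamma_a$ vanishes on the entire fiber $u=a$ for all but finitely many $a$. So $u$ has degree one, and $\KK=\CC(u)$. Since $\gamma_a$ also has degree one, $\theta_2$ equals $c\,du$ or $c\,du/(u-a_0)$ for a constant $c$. The point of $B$ therefore lies in $V$. If $W\neq0$, then $y\in\CC(u)$ forces $c\in\ZZ$. Thus the point lies over $I$ in either case, a contradiction.

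\smallskip\noindent
{\sc Case (c).} A point of $R\cap\Xi$ is a line in $C_VB$ on which the linear part of $s$ vanishes. By \eqref{eq:cones}, it has an affine line of lifts to the projectivized normal cone of $V^+$. At each lift, the plane $\Lambda$ is spanned by $\hat\rho_v$ and the value $\vartheta$ of the linear part of $\rho^\perp$. This $\vartheta$ has no residues, and $\delta(\vartheta)=0$ by \eqref{eq:perp}. So $\vartheta$ is the principal part of an exact differential $d\psi$, and the lift is well-spaced.

Moving the lift along $\mathcal T$ changes $\vartheta$, modulo $\hat\rho_v$, by an arbitrary multiple of the derivative computed in Lemma~\ref{lem:V}. Write $c$ for the parameter on the line of lifts. There are two possibilities:
\[
\begin{array}{llll}
f\text{ nonconstant:}&\theta_1=\dlog f,&\psi_c=\psi+c/f,&\gamma_c=f\,d\psi/df-c/f;\\[2pt]
f\text{ constant:}&\theta_1=du,&\psi_c=\psi+cu^2,&\gamma_c=d\psi/du+2cu .
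\end{array}
\]
The differentials $\theta_1$ and $d\psi_c$ are independent for every $c$. Therefore $\psi\notin\langle1,1/f\rangle$ in the first case, and $\psi\notin\langle1,u,u^2\rangle$ in the second.

The field $\KK=\CC(f_1,\psi_c)$ contains $f$ in the first case and $u$ in the second, so it is independent of $c$. Write $\gamma_c=\gamma_0+c\chi$, with $\chi=-1/f$ or $\chi=2u$. Suppose that $\gamma_c$ generates $\KK$ for infinitely many $c$. For general $c$, the polar divisor of $\gamma_c$ is the maximum of those of $\gamma_0$ and $\chi$. It has degree one on the curve with function field $\KK$, so $\gamma_0\in\langle1,\chi\rangle$. Integrating, and using that $\psi$ is rational, gives $\psi\in\langle1,1/f\rangle$ or $\psi\in\langle1,u,u^2\rangle$. This is a contradiction.

\smallskip
Finally, the argument for (a) also applies to the zeros of $s$ outside $\partial\cup V$, with all of $Y^\sharp$ in place of its boundary. It bounds their dimension by $\ell-2g$. Since $R$ is cut out by $g$ equations, it has pure dimension $\ell-2g$.
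\end{proof}

It follows that the localized Euler class of $s/\Xi$ is a cycle $[R]$, namely the closure of the fundamental cycle of $\aj_w^{-1}(0)$ in the smooth variety $B\smallsetminus(\partial\cup V)$.

\begin{proposition}\label{prop:class}
We have
\[
k!\int^T_{[R]}\Ev=\int^T_{Y^\sharp(C)}\Ev\cdot\Omega .
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:aj}(b) with $F=E_w+\Xi$. On $\hat B$ we obtain
\begin{equation}\label{eq:R}
[R]=J_w-\sum_{i+j=g-1}(-E_w)^i(-E_w-\Xi)^j\cdot[\Xi].
\end{equation}
Push this forward to $B$. By Proposition~\ref{prop:key}(b), a component of $\Xi$ that does not lie over $I$ has image of dimension less than $\ell-2g$. It therefore contributes zero.

By \eqref{eq:cones}, each component $\Xi_0$ of $\Xi$ corresponds to a component $E_0$ of the projectivized normal cone of $V^+$, with the same multiplicity. The Segre classes of the two cones differ by the factor $c(\mathcal T)$ \cite[Example 4.1.6]{Ful}. After pushing forward to $B$, this says that
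\[
(-\Xi)^j\cdot[\Xi_0]=(-E)^j\big(c_1(\mathcal T)-E\big)\cdot[E_0]\qquad(j\geq0).
\]
By Lemma~\ref{lem:V}, every component $E_0$ over $I$ arises in this way. Also, $E_v$ has degree one on the fibers of $\PP(U)\to B$. Let $E'_H$ be the part of the exceptional cycle of $H^\sharp$ lying over $I$. Using Lemma~\ref{lem:H}, we find that $k!\,[R]$ has the same pushforward to $B$ as
\begin{equation}\label{eq:onH}
E_vJ_w\cdot[H^\sharp]-(2E_v-\lambda-E)\sum_{i+j=g-1}(-E_w)^i(-E_w-E)^j\cdot E'_H .
\end{equation}

It remains to push \eqref{eq:onH} forward along $\iota\colon H^\sharp\to Y^\sharp(C)$. Regard $J_v$ as the localized Euler class of $\aj_v/E_v$. By Corollary~\ref{cor:dim}(a), no component of the zero scheme of this section lies in the boundary. Off the boundary, the zero scheme is smooth of the expected dimension by (G1), and $\iota$ identifies it with a dense open subset of $H^\sharp$. Hence $\iota_*[H^\sharp]=J_v$.

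Intersecting with $E$ shows that the exceptional cycle of $H^\sharp$ pushes forward to $J_v\cdot[E]$. This is an equality of cycles, because the zero locus in $E$ has the expected dimension. The cycle $J_v\cdot E'$ lies over $I$. Corollary~\ref{cor:dim}(a), applied to the part of the support of $[E]-E'$ over $I$, shows that $J_v\cdot([E]-E')$ has no component over $I$. Therefore $\iota_*E'_H=J_v\cdot E'$, and \eqref{eq:onH} pushes forward to $\Omega$. The projection formula completes the proof.
\end{proof}

\subsection{The formula}
We can now give the precise form of Theorem~B. Let $Y^\sharp_\pi$ be the part of $Y^\sharp(S_\pi)$ over $Y_\pi\cong(\PP^1)^\ell$.

\begin{theorem}\label{thm:main}
Let $g\geq2$ and $n=2k+m+2-2g\geq4$. With $\Ev$ and $\Omega$ as in Section~\ref{sec:local},
\[
N_g(k,\mu)=\frac1{(k!)^2}\sum_\pi(1-g)(-g)\cdots(2-g-|\pi|)\;a_\pi,
\qquad a_\pi=\frac1t\int^T_{Y^\sharp_\pi}\Ev\cdot\Omega .
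\]
\end{theorem}

\begin{proof}
The surjection $U\to U/\cO$ defines an $\mathbb A^1$-bundle over $B$, whose points are functions $x=\alpha u+\beta$. Let $R^+$ be its pullback to $R$. Over the complement of $\partial\cup V$, forgetting the order of $D$ makes $R^+$ an \'etale cover of degree $k!$ of an open subscheme of $\cM$. Let $\cM'$ be the sum, with their multiplicities, of the components of $\cM$ that meet this open set. It is a $\mathrm{PGL}_2$-invariant cycle of dimension $2n-1$. At a point of $V\smallsetminus\partial$ the exponent $\kappa$ is an integer, so $y\in\CC(x)$. Hence $\cM'$ contains every component of birational maps.

\smallskip\noindent
{\sc Point conditions.} Write $x=s_1/s_0$. We compactify the space of maps $x$ by the projective scheme of nonzero pairs $(s_0,s_1)$ of sections of a line bundle of degree $k$, up to isomorphism. Take the closure of $\cM'$ in the product of this scheme with $C^{n+m}$. Let $T$ act by scaling $x$.

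Choose an equivariant projective modification $\overline\cM$ on which each $x(p_i)$ is a morphism to $\PP^1$, with polar divisor $P_i$, and on which the divisors
\[
G_i=\max\Big(\operatorname{div}\frac{y(p_i)}{y(p_1)}+eP_i-eP_1,\,0\Big)
\]
are defined. On $R^+$ these agree with the divisors of Section~\ref{sec:local}. Indeed, $(1,x(p_i))=(1)+\alpha\cdot(1,u(p_i))$ as fractional ideals, and $y(p_i)/y(p_1)$ has divisor $W(p_i)-W(p_1)$.

The class $\prod P_i$ is represented by fixing general finite values of the $x(p_i)$. On that locus, $y(p_i)/y(p_1)$ is a morphism to $\PP^1$ with zero divisor $G_i$. The remaining condition, on $y(p_1)$, fixes the scale of $y$. By Lemma~\ref{lem:interior} and generic smoothness,
\[
N_g(k,\mu)=\int_{\overline\cM}\;\prod_{i=1}^nP_i\prod_{i=2}^nG_i .
\]

\smallskip\noindent
{\sc Localization.} Each fixed point of $\overline\cM$ has $s_1=0$ or $s_0=0$. The integral is therefore the sum of the equivariant integrals over the open sets $s_0\neq0$ and $s_1\neq0$.

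The inversion $(x,y)\mapsto(1/x,\,y/x^e)$ preserves $\cM'$ and the divisors $G_i$, and exchanges these two open sets. It replaces $P_i$ by the zero divisor of $x(p_i)$, which has class $P_i+t$. It also inverts $T$, but this has no effect on an integral of degree zero in $t$. Thus $N_g(k,\mu)$ is the equivariant integral of $\Ev$ over the open set $s_0\neq0$.

Pairs with $s_0\neq0$ are the same as pairs $(D,x)$ with $x\in H^0(\cO(D))$. Since $B_0$ is projective, $R^+$ is proper over this space. We may therefore compute the integral on $R^+$ and divide by $k!$. The coordinate $\beta$ contributes a factor $1/t$. By Proposition~\ref{prop:class},
\[
N_g(k,\mu)=\frac1{k!\,t}\int^T_{[R]}\Ev=\frac1{(k!)^2\,t}\int^T_{Y^\sharp(C)}\Ev\cdot\Omega .
\]

\smallskip\noindent
{\sc Reduction to rational curves.} All spaces and classes in the last expression, including $E'$, are pulled back from $\cY$. Working over $\cY$, push $\Ev\cdot\Omega$ forward to the total space of $L$ and restrict to the zero section. Divide by $t(t+\lambda)$, expand in powers of $1/t$, and take the constant term. Its pushforward is a class $\xi$ of codimension $\ell$ on $\cY$. By construction,
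\[
\int_{C^\ell}\xi=(k!)^2N_g(k,\mu)\qquad\text{and}\qquad\int_{Y_\pi}\xi=a_\pi .
\]
Lemma~\ref{lem:universal} gives the formula.
\end{proof}

The case of transverse contact is the higher genus form of the problem in \cite[Theorem B]{LR}. Say that a curve has bidegree $(k,b)$ if its intersection numbers with a fiber and with the section of self-intersection $-e$ are $k$ and $b$.

\begin{corollary}
Suppose that $k\geq1$, $b\geq0$, $b+ek\geq1$, and $n=2b+(e+2)k+2-2g\geq4$. The number of integral curves of bidegree $(k,b)$ on $\FF_e$ with normalization $C$ through $n$ general points is
\[
\frac{N_g(k,\mu)}{|\mathrm{Aut}\,C|\;b!\,(b+ek)!},\qquad\text{where }\mu=(1^{\,b+ek},(-1)^{\,b}).
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:codim}, birational maps with $m$ contact points move in at most $2k+m+2-2g$ parameters. A curve tangent to either section therefore cannot pass through $n$ general points. Each remaining curve gives one map for every identification of its normalization with $C$ and every labeling of its contact points.
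\end{proof}

For $e=1$ and $b=0$, this counts plane curves of degree $k$ with normalization $C$ through $3k+2-2g$ general points.

\end{document}
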